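# A short proof of convergence to the Brownian cactus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien, Le Gall and Miermont proved that the rescaled cactus of a large Boltzmann planar map converges to the Brownian cactus. We give an elementary proof that assumes no limit theorem for random trees, snakes or maps. We cut the mobile of the map into blocks and reassemble them using independent uniform times and independent signs. The resulting labelled tree is given exactly by the line-breaking construction that also describes the limit.

## 1. Introduction

### The theorem

Let $G$ be a finite connected graph or a real tree, with a real label function $\ell$ that attains its minimum. Put
$$H_G(u,v)=\sup_{\text{paths }P\text{ from }u\text{ to }v}\ \inf_P\ell,\qquad d(u,v)=\ell(u)+\ell(v)-2H_G(u,v).$$
In a tree, the supremum is attained by the simple path. Concatenating paths gives
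$$H_G(u,w)\ge\min\{H_G(u,v),H_G(v,w)\},\tag{1}$$
so $d$ is a pseudometric. Let $K(G,\ell)$ be the quotient metric space, pointed at the class of the minimisers of $\ell$.

The *cactus* of a map $M$ with distinguished vertex $\rho$ is $\operatorname{Cac}(M)=K(M,d_{\rm gr}(\rho,\cdot))$. The *Brownian cactus* is $\mathrm{KAC}=K(\mathcal T_{\mathbf e},Z)$. Here $\mathcal T_{\mathbf e}$ is the tree coded by a normalised Brownian excursion $\mathbf e$, and $Z$ is Brownian motion indexed by that tree.

Fix nonnegative weights $q=(q_k)_{k\ge1}$, with $q_k=0$ for $k>D$ and $q_p>0$ for some $p\ge3$. A rooted and pointed planar map has weight $\prod_f q_{\deg f}$, the product being over its faces. Let $W_n$ be the total weight of such maps with $n$ vertices. When $0<W_n<\infty$, let $M_n$ be one of them, chosen with probability proportional to its weight.

**Theorem.** *Suppose that $W_n\le C^n$ for some $C$ and all $n$. There is a constant $B_q>0$ such that, as $n\to\infty$ along the integers with $W_n>0$,*
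$$B_q\,n^{-1/4}\cdot\operatorname{Cac}(M_n)\longrightarrow \mathrm{KAC}$$
*in distribution for the pointed Gromov–Hausdorff distance.*

This contains the main theorem of Curien, Le Gall and Miermont [CLM, Theorem 4.5], in both the bipartite and non-bipartite cases. They assume that $q$ is regular critical, which includes the condition $\sum_nW_n<\infty$.

### Previous proofs

The proof in [CLM] encodes the map by a labelled four-type Galton–Watson tree [MM, M06] and shuffles the tree to centre its labels. It then applies Miermont's invariance principle for spatial multitype trees [M08] and recovers the cactus from the contour and label processes. Bipartite maps, and maps whose root edge has both ends at the same distance from $\rho$, are separate cases.

The theorem now also follows from convergence to the Brownian map [LG, M13], extended to regular critical weights in [AA], together with the properties of the continuous cactus proved in [CLM]. That route needs [M08] as well. A third possibility is to reduce to a one-type tree and quote the general theorem on discrete snakes in [ADGM].

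In each route, the main probabilistic work lies in an imported theorem of convergence to the Brownian snake.

### What is new

The contribution is the proof, which replaces that imported theorem with the direct argument of Section 3. Three observations make it short.

1. Once we condition on the blocks, they are assembled uniformly. The conditioning on size and the choice of root then matter only in a law of large numbers.
2. Each block can be reflected independently. Given the tree, labels along a branch are therefore sums with independent signs.
3. If independent times drive the assembly, convergence of the first branches and tightness both reduce to estimates on independent variables.

There are no contour processes, multitype branching processes or spectral radius conditions. We quote two structural results, stated below: the Bouttier–Di Francesco–Guitter bijection and Aldous's description of the subtrees of $\mathcal T_{\mathbf e}$. The other tools are textbook facts about weak convergence and independent variables.

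Several ingredients have earlier sources. Cutting at the vertices of one type is used in [M08, ABST]. The reflection symmetry underlies the centring of labels in [M06]. The bijection in Step 1 is due to Foata and Fuchs [FF]; see [ADMM, BR, ADGM] for its probabilistic uses. Blanc-Renaudie [BR] also runs it with independent clocks. Dyadic chaining for line-breaking goes back to Aldous [A91].

## 2. Comparing cactuses

**Lemma 1.** *In each of the following cases, $d_{GH}(K(G,\ell),K(G',\ell'))\le2\eta$.*

*(i) There is a correspondence between $G$ and $G'$ with $|H_G(u,v)-H_{G'}(u',v')|\le\eta$ whenever $u$ corresponds to $u'$ and $v$ to $v'$.*

*(ii) $G'$ is a closed subtree of a tree $G$, with the same labels, and $\ell$ oscillates by at most $\eta$ on the path from any point of $G$ to $G'$.*

*Proof.* (i) Taking $u=v$ and $u'=v'$ shows that corresponding labels differ by at most $\eta$. Hence so do the minimal labels. The distance from the base point to $u$ is $\ell(u)-\min\ell$. The correspondence, with the pair of base points added, therefore has distortion at most $4\eta$.

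(ii) Match each point with its projection on $G'$. By (1), this correspondence satisfies (i). ∎

## 3. Randomly assembled trees

Take vertices $1,\dots,N$. Vertex $v$ owns $k_v$ distinguishable *slots*, where $\sum_vk_v=N-1$. Write $v(s)$ for the owner of slot $s$. Each slot carries a real number $\delta_s$.

An *assembly* chooses a root and places each other vertex in a different slot, so that the result is a tree. The occupant of a slot is a child of its owner.

Let $T$ be a uniform assembly, and let $(\varepsilon_v)$ be independent fair signs, independent of $T$. Give the root label $0$, and give the occupant of $s$ the label $\ell(v(s))+\varepsilon_{v(s)}\delta_s$.

**Proposition 2.** *Consider deterministic data $(k_v),(\delta_s)$, depending on $N$, such that as $N\to\infty$ along some sequence,*
$$\frac1N\sum_vk_v(k_v-1)\to\alpha,\qquad\frac1N\sum_s\delta_s^2\to\beta,\qquad\frac1N\#\{v:k_v\ge2\}\to\gamma,\tag{2}$$
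*with $\alpha,\beta,\gamma\in(0,\infty)$. Suppose that $\max k_v$ and $\max|\delta_s|$ are $O(N^{1/10})$. Put $B=(\alpha/(4\beta^2))^{1/4}$. Then $BN^{-1/4}\cdot K(T,\ell)\to\mathrm{KAC}$ in distribution.*

For the proof, set $L=\frac12\sqrt{\alpha N}$ and $a_s=BN^{-1/4}\delta_s$. Then
$$\sum_vk_v(k_v-1)\sim4L^2,\qquad\sum_sa_s^2\sim L,\qquad\max k_v=o(L),\qquad\max|a_s|=o(L^{-1/4}).\tag{3}$$
Throughout, $N$ is large, and the constants $c,C>0$ depend neither on $N$ nor on the time $t$.

### Step 1. One construction for both trees

Suppose we are given a function $f$ with $f(0)=0$, and points $(x_i,y_i)$ with $0<x_i<y_i$ and $y_1<y_2<\cdots$. Break the time axis at the *cuts* $y_i$ into *sticks* $[0,y_1],(y_1,y_2],\dots$. Attach the left end of $(y_i,y_{i+1}]$ to the point $x_i$. This gives a real tree, which we label by
$$\Lambda=f\ \text{ on }[0,y_1],\qquad\Lambda(t)=\Lambda(x_i)+f(t)-f(y_i)\ \text{ for }t\in(y_i,y_{i+1}].\tag{4}$$
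Every $[0,t]$ is a subtree. The path from a point to the root $0$ runs through decreasing times.

**The continuous tree.** We use the following result.

> **Aldous's line-breaking theorem** [A93, §4.3 and Corollary 22]. Let $(x_i,y_i)$ be a Poisson process of intensity $4\,dx\,dy$ on $\{0<x<y\}$. Then the subtree $[0,y_j]$ has the law of the subtree of $\mathcal T_{\mathbf e}$ spanned by the root and $j$ independent samples from the mass measure.

Aldous uses $2\mathbf e$, for which the intensity is $dx\,dy$.

Take $f$ to be an independent Brownian motion, and put $K_j=K([0,y_j],\Lambda)$. Then $\Lambda$ is Brownian motion indexed by the tree. The samples are almost surely dense in $\mathcal T_{\mathbf e}$ and $Z$ is uniformly continuous, so Lemma 1(ii) gives
$$K_j\to\mathrm{KAC}\quad\text{in distribution as }j\to\infty.\tag{5}$$

**The discrete tree.** Give the slots independent uniform times $U_s\in[0,L]$, independent of the signs. If $k_v\ge1$, let $\tau_v$ be the earliest time of a slot of $v$, and call that slot *first*. Apply the construction on $[0,L]$ to
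$$\text{the points }(\tau_{v(s)},U_s)\text{ for }s\text{ not first},\qquad f(t)=\sum_{s:\,U_s<t}\varepsilon_{v(s)}a_s .$$

The $N-1$ times divide $[0,L]$ into $N$ intervals, each closed on the right. Give each non-leaf $v$ the interval ending at $\tau_v$. The remaining intervals are the last intervals of the sticks. Give them, from left to right, to the leaves in increasing order.

Now place in slot $s$ the vertex whose interval begins at $U_s$, and take as root the vertex whose interval begins at $0$. The interval of a parent precedes those of its children, so this is an assembly. It depends only on the order of the times.

This map from orderings of the slots to assemblies is a bijection. To invert it, list the slots on the path from the root to the first leaf, then the new slots on the path to the second leaf, and so on. This recovers the ordering from its assembly. Conversely, for an arbitrary assembly, this list contains every slot once. Its non-first slots are exactly those that begin the second and later groups, so the construction returns that assembly.

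In particular, **there are $(N-1)!$ assemblies**, and ours is uniform. We take it to be $T$.

In the real tree, the interval beginning at $U_s$ is attached at $\tau_{v(s)}$, the right end of the parent's interval. A simple path therefore meets exactly the intervals of the vertices on the corresponding path of $T$. By (4), $\Lambda$ equals $BN^{-1/4}\ell(v)$ on the interval of $v$. Thus
$$K^N:=K([0,L],\Lambda)=BN^{-1/4}\cdot K(T,\ell).$$
Write $K^N_j$ for the cactus of the first $j$ sticks, or of all the sticks if there are fewer than $j$.

We shall also use
$$g(t)=\sum_{s\text{ first}:\ U_s<t}\varepsilon_{v(s)}a_s,\qquad A(I)=\sum_{s:\,U_s\in I}a_s^2 .$$
Given the times, the terms of $g$ are independent and symmetric, because first slots have distinct owners.

### Step 2. The first sticks converge

We show that, for each fixed $j$,
$$K_j^N\to K_j\quad\text{in distribution.}\tag{6}$$

Fix $t$. By (3), the expected number of vertices with three or more times in $[0,t]$ is at most
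$$\sum_vk_v(k_v-1)(k_v-2)(t/L)^3\to0.$$
Independently of the other vertices, $v$ has exactly two times there with probability
$$p_v=\binom{k_v}2(t/L)^2(1-t/L)^{k_v-2}.$$
In that case it contributes a uniform point of the triangle $\{0<x<y<t\}$. Since $\max p_v\to0$ and $\sum p_v\to2t^2$, the points converge to the Poisson process of intensity $4\,dx\,dy$.

The variable $A([0,t])$ has mean tending to $t$ and variance $O(\max a_s^2)$, so it tends to $t$ in probability. The number of cuts in $[0,t]$ is tight, and $\max|a_s|\to0$. Hence, in probability,
$$\sup_{[0,t]}|f-g|\to0,\qquad\operatorname{Var}\big(g(t)\mid(U_s)\big)\to t .$$
Apply Donsker's theorem for triangular arrays to $g$, conditionally on the times. It follows that $f$ and the points converge jointly to a Brownian motion and an independent Poisson process.

By Skorokhod's representation theorem, we may assume that almost surely the first $j$ points converge and $f$ converges locally uniformly. The $2j$ coordinates of the limiting points are distinct. For large $N$, there is therefore an increasing piecewise linear time change that fixes $0$ and sends these coordinates to their discrete counterparts.

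This time change maps paths of the limiting tree $[0,y_j]$ to paths of the discrete one, and it tends uniformly to the identity. By (4), the corresponding labels converge uniformly. Lemma 1(i) gives (6).

### Step 3. The later sticks are negligible

**Claim.** *Let $1\le t<L$. With probability at least $1-Ct^{-1/2}$, the oscillation of $\Lambda$ is at most $9t^{-1/16}$ on every path from a point of $(t,2t]\cap[0,L]$ to the subtree $[0,t]$.*

Divide $[t,2t]$ into $\lfloor t^{3/2}\rfloor$ equal closed *cells*. Their length $h$ lies between $t^{-1/2}$ and $2t^{-1/2}$. Put $r=\lceil t^{1/16}\rceil$. We show that each of the following three events fails with probability at most $Ct^{-1/2}$.

**(a) Every cell contained in $[0,L]$ has a cut in its interior.**

Fix such a cell. For each $v$ with $k_v\ge2$, fix two of its slots $s,s'$. If $U_s<t$ and $U_{s'}$ is inside the cell, then $U_{s'}$ is a cut. These events are independent, each has probability $th/L^2$, and there are at least $cL^2$ of them by (2). Summing over cells, (a) fails with probability at most $t^{3/2}e^{-c\sqrt t}$.

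**(b) The function $g$ oscillates by at most $t^{-1/8}$ on every cell.**

For a cell $I$, the variable $A(I)$ is a sum of independent terms. By (3), each lies in $[0,h]$ and their total mean is at most $2h$. Since $e^z\le1+2z$ on $[0,1]$, we get $\mathbb E e^{A(I)/h}\le e^4$. The inequalities of Doob and Khintchine, applied given the times, now yield
$$\mathbb E\big[(\operatorname{osc}_Ig)^{16}\big]\le C\,\mathbb E[A(I)^8]\le Ch^8\le Ct^{-4}.$$
By Markov's inequality, (b) fails with probability at most $t^{3/2}\cdot t^2\cdot Ct^{-4}=Ct^{-1/2}$.

**(c) No path to the root passes through more than $r$ sticks that begin in $(t,2t]$.**

Condition on which slots are first and on the times of all other slots. The cuts and their owners are then known. The $\tau_v$ are independent, and if $k_v\ge2$ then $\tau_v$ is uniform between $0$ and the earliest cut of $v$.

Start from a cut $c_0\le2t$, with owner $v_0$. The path to the root jumps to $\tau_{v_0}$ and descends to the last cut $c_1$ before $\tau_{v_0}$, if there is one. It then jumps to $\tau_{v_1}$, where $v_1$ owns $c_1$, and so on.

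Since $\tau_{v_0}>\tau_{v_1}>\cdots$, each step examines a new variable $\tau_{v_i}$. Given the previous steps, this variable is uniform on an interval $(0,z)$ with $z\le2t$. It exceeds $t$ with probability at most $1/2$. So the probability that $c_r$ exists and exceeds $t$ is at most $2^{-r}$.

The expected number of cuts before $2t$ is at most $\sum_v\binom{k_v}2(2t/L)^2\le Ct^2$. Thus (c) fails with probability at most $Ct^22^{-r}$.

Now suppose that (a), (b) and (c) hold. By (c), a path as in the claim consists of at most $r+1$ pieces of sticks. By (a), each piece lies within two adjacent cells. Along a piece, including its attachment point, $\Lambda$ has the same increments as $g$, apart from at most one jump at the cut. That jump has size at most $L^{-1/4}\le t^{-1/8}$. By (b), the total oscillation is at most $3(r+1)t^{-1/8}\le9t^{-1/16}$. This proves the claim.

### Step 4. Conclusion

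Apply the claim at the times $t,2t,4t,\dots$ below $L$, and sum the two geometric series. With probability at least $1-Ct^{-1/2}$, the oscillation of $\Lambda$ is at most $Ct^{-1/16}$ on the path from any point to $[0,t]$.

The first $j$ sticks contain $[0,t]$ unless there are at least $j$ cuts before $t$. By Lemma 1(ii) and Step 2,
$$\limsup_{N}\mathbb P\big(d_{GH}(K^N,K_j^N)>Ct^{-1/16}\big)\le Ct^{-1/2}+\mathbb P\big(\mathrm{Poisson}(2t^2)\ge j\big).$$
Let $j\to\infty$ and then $t\to\infty$. Together with (5) and (6), this proves Proposition 2, by the usual approximation theorem [Bi, Theorem 3.2]. ∎

## 4. From maps to assembled trees

### 4.1 Mobiles

A *mobile* is a finite rooted plane tree with three kinds of vertices: *white* vertices, *flags* and *black* vertices. It satisfies the following rules.

- Every edge has exactly one black end, and every flag has degree two.
- White vertices have labels in $\mathbb Z$, and flags have labels in $\mathbb Z+\frac12$. The root is white and has label $0$.
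- If $u'$ follows $u$ among the neighbours of a black vertex, in cyclic contour order, then
$$\ell(u')-\ell(u)\ge-\tfrac12\big(\mathbf 1_{u\text{ white}}+\mathbf 1_{u'\text{ white}}\big).\tag{7}$$

A black vertex with $i$ white neighbours and $j$ flag neighbours has weight $q_{2i+j}$. The weight $w$ of a mobile is the product of these weights.

An edge of a pointed map is *level* if its ends are at the same distance from $\rho$. A rooted pointed map is *positive* if its root edge is not level and points away from $\rho$.

> **The Bouttier–Di Francesco–Guitter bijection** [BDG]. For $n\ge2$, positive maps with $n$ vertices correspond bijectively to mobiles with $n-1$ white vertices and at least one edge.
>
> The vertices of the map are the white vertices and $\rho$. From each corner of a non-black vertex $u$, draw an arc to the next corner in cyclic contour order with label at most $\lceil\ell(u)\rceil-1$. This corner is white. If there is none, draw the arc to $\rho$. The arcs from white corners are the non-level edges. The two arcs from a flag merge into one level edge.
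>
> Faces correspond to black vertices. A black vertex with $i$ white and $j$ flag neighbours gives a face of degree $2i+j$. The boundary of that face contains these white vertices and the edges of these flags. Finally, $\ell-d_{\rm gr}(\rho,\cdot)$ is constant on white vertices.

This form of the bijection is also recalled in [CLM, §4.1], where flag labels are ours plus $\frac12$.

### 4.2 Blocks

A *block* is a mobile in which every white vertex other than the root is a leaf. These leaves are its *slots*. The one-vertex block is allowed.

For a block $b$, let $|b|$ be its number of black vertices, $k(b)$ its number of slots, and $\delta_s$ the label of slot $s$. We consider only blocks of positive weight. By (7), the labels around a black vertex differ by at most $D$, so
$$k(b)\le D|b|,\qquad|\delta_s|\le D|b|.\tag{8}$$

Cut a mobile at all its white vertices. Each white vertex $v$ becomes the root of a block $b_v$, after subtracting $\ell(v)$ from the labels. The blocks are assembled along a tree $T$ on the white vertices, and the label increments in $T$ are the $\delta_s$.

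**Lemma 3.** *Let $M$ be the map of this mobile, and put $\Delta=D\max_v|b_v|$. Then $d_{GH}(\operatorname{Cac}(M),K(T,\ell))\le2\Delta$.*

*Proof.* Extend $\ell$ to $\rho$ so that $\ell-d_{\rm gr}(\rho,\cdot)$ is constant. Then $\operatorname{Cac}(M)=K(M,\ell)$.

The boundaries of the faces of $b_u$ form a connected subgraph of $M$ with at most $\Delta$ edges. So $u$ is joined to each of its children in $T$ by a path of $M$ whose labels are within $\Delta$ of $\ell(u)$. Hence $H_M\ge H_T-\Delta$ on white vertices.

For the converse we may ignore paths through $\rho$, which has the least label. Along the contour from the start of an arc to its end, the least label is at the end. So a path of $M$ avoiding $\rho$ can be replaced by a walk in the mobile with the same minimal label. Two successive white vertices of this walk lie in a common block $b_u$, so each is $u$ or a child of $u$. Joining them in $T$ through $u$ lowers the minimum by at most $\Delta$. Hence $H_T\ge H_M-\Delta$.

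Match each white vertex with itself. Match $\rho$ with a white vertex of least label; that label is $\ell(\rho)+1$. Since $\Delta\ge1$, Lemma 1(i) applies. ∎

### 4.3 A probability law on blocks

Let $\varphi(x)=\sum_bw(b)x^{k(b)}$.

**Lemma 4.** *There is $\xi>0$ with $\varphi(\xi)<\infty$ such that, under the law $\mu(b)=w(b)\xi^{k(b)}/\varphi(\xi)$, the variable $k(b)$ has mean $1$ and $|b|$ has an exponential moment.*

*Proof.* Count a single black vertex together with its labelled children, with an extra factor $x$ per white child and $y$ per flag child. This gives a polynomial $F(x,y)$ if its parent is a flag, and a polynomial $G(x,y)$ if its parent is white.

Labelling all white vertices $0$ and all flags $\frac12$ satisfies (7). So the coefficient of $x^iy^j$ is a positive multiple of $q_{2i+j+1}$ in $F$, and of $q_{2i+j+2}$ in $G$.

Let $y(x)$ be the total weight of what can hang below a flag in a block. It is the increasing limit of the iterates of $F(x,\cdot)$ started from $0$. We have
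$$y(x)=F(x,y(x)),\qquad\varphi(x)=\sum_{m\ge0}G(x,y(x))^m.$$

Let $R$ be the radius of convergence of $\varphi$. A nontrivial block with $k$ slots is the mobile of a map with $k+2$ vertices, so $W_n\le C^n$ gives $R>0$.

Also $R<\infty$, because $G(x,y(x))\to\infty$ as $x\to\infty$. Indeed, if $p$ is even then $G$ contains the monomial $x^{(p-2)/2}$. If $p$ is odd, then $F$ contains $x^{(p-1)/2}$ and $G$ contains $y^{p-2}$.

We claim that, for $x>0$,
$$\varphi(x),\varphi'(x)<\infty\quad\Longrightarrow\quad\sum_bw(b)x^{k(b)}z^{|b|}<\infty\ \text{ for some }z>1.\tag{9}$$
The factor $z^{|b|}$ replaces $F,G$ by $zF,zG$. So it suffices to find $\bar y\ge0$ and $z>1$ with
$$zF(x,\bar y)\le\bar y,\qquad zG(x,\bar y)<1.$$
We know that $G(x,y(x))<1$. If $y(x)=0$, take $\bar y=0$ and $z$ close to $1$.

Otherwise, since $G$ contains $y^{p-2}$, both $y(x)$ and $y'(x)$ are finite. Since $F$ contains $xy^{p-3}$, we have $\partial_xF>0$ at $(x,y(x))$. The identity $y'=\partial_xF+y'\,\partial_yF$ then forces $\partial_yF<1$ there. Any $\bar y$ slightly above $y(x)$ therefore satisfies $F(x,\bar y)<\bar y$ and $G(x,\bar y)<1$. Taking $z$ close to $1$ proves (9).

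The function $x\varphi'(x)/\varphi(x)$ is continuous on $[0,R)$ and vanishes at $0$. Suppose it stays below $1$. Then $\varphi(x)/x$ decreases and bounds $\varphi'(x)$, so $\varphi(R)$ and $\varphi'(R)$ are finite. By (8) and (9), $\varphi(Rz^{1/D})<\infty$ for some $z>1$, a contradiction.

Hence $\xi\varphi'(\xi)=\varphi(\xi)$ for some $\xi\in(0,R)$. Applying (9) at $\xi$ gives the exponential moment. ∎

Define
$$\alpha=\mathbb E_\mu[k(k-1)],\qquad\beta=\mathbb E_\mu\Big[\sum_s\delta_s^2\Big],\qquad\gamma=\mu(k\ge2),\qquad B_q=\Big(\frac{\alpha}{4\beta^2}\Big)^{1/4}.$$
The expectations are finite by (8). Since $k$ has mean $1$ and $\mu(k=0)>0$, both $\alpha$ and $\gamma$ are positive.

To see that $\beta>0$, take a block with a slot. Relabel that slot $1$, all other white vertices $0$, and all flags $\frac12$. This satisfies (7) and does not change the weight.

### 4.4 Proof of the theorem

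Put $N=n-1$.

**The law of the blocks.** Let $E$ be the number of edges of a map, and $E_+$ the number of non-level edges. Reroot $M_n$ at a uniform non-level edge, oriented away from $\rho$. This does not change its cactus.

A given positive map now has probability proportional to its weight times $E/E_+$. Indeed, there are $2E$ choices for the old root, and the new one is selected with probability $1/E_+$.

In the mobile, $E_+$ counts the edges with a white end, and $E-E_+$ counts the flags. Both are sums over the blocks. Since $E_+\ge N$ and each flag has a black child,
$$1\le E/E_+\le1+\frac1N\sum_v|b_v|.\tag{10}$$

Number the white vertices $1,\dots,N$ uniformly at random. A numbered mobile is the same thing as a sequence $(b_1,\dots,b_N)$ with $\sum k(b_v)=N-1$, together with an assembly. Its probability does not depend on the assembly, and every such sequence has $(N-1)!$ assemblies. Moreover, $\prod w(b_v)$ is proportional to $\prod\mu(b_v)$ on these sequences.

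Therefore the assembly is uniform given the blocks, and the law of the blocks is proportional to
$$\frac E{E_+}\,\mathbf 1\Big\{\sum_vk(b_v)=N-1\Big\}\prod_v\mu(b_v).\tag{11}$$

**The signs.** Reflect a block in the plane and negate all its labels. This involution preserves (7), the weight, the number of slots, and the block's contributions to $E$ and $E_+$. It replaces each $\delta_s$ by $-\delta_s$.

The law (11) is thus unchanged if we apply the involution to each block independently with probability $\frac12$. So we may generate $(T,\ell)$ by sampling the blocks from (11), then independent signs, then a uniform assembly. Given the blocks, this is exactly the model of Proposition 2.

**The hypotheses of Proposition 2.** Call a sequence of blocks *good* if $\max|b_v|\le N^{1/10}$ and the three averages in (2) are within $N^{-1/10}$ of $\alpha,\beta,\gamma$.

Under $\mu^{\otimes N}$, the sequence fails to be good with probability $O(N^{-8/5})$. For the maximum, use the exponential moment. For the averages, use Markov's inequality and the fact that their centred fourth moments are $O(N^{-2})$.

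Since $W_n>0$, the number $N-1$ is a possible value of $\sum k(b_v)$, whose mean is $N$. The lattice local limit theorem gives
$$\mu^{\otimes N}\Big(\sum_vk(b_v)=N-1\Big)\ge cN^{-1/2}.$$
The upper bound in (10) is bounded in $L^2(\mu^{\otimes N})$. By Cauchy–Schwarz, the probability under (11) of not being good is $O(N^{-4/5}N^{1/2})$, which tends to $0$.

By (8), Proposition 2 applies to every choice of good sequences with $N-1$ slots, one for each $N$. Its conclusion, tested against a bounded continuous function, therefore holds uniformly over such sequences. Averaging over the blocks gives
$$B_qN^{-1/4}\cdot K(T,\ell)\to\mathrm{KAC}\quad\text{in distribution.}$$
For good sequences, $\Delta\le DN^{1/10}=o(N^{1/4})$. Lemma 3 completes the proof. ∎

**Examples.** For quadrangulations with $q_4=1$, we have $\varphi(x)=(1-3x)^{-1}$, $\alpha=2$ and $\beta=2/3$, so $B_q=(9/8)^{1/4}$. For triangulations with $q_3=1$, we have $\varphi(x)=(1-8x)^{-1/2}$, $\alpha=3$ and $\beta=1/2$, so $B_q=3^{1/4}$. Both values agree with [LG], after converting the number of faces to the number of vertices.
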